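\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Counting virtually free groups]{Counting virtually free groups, and generic periodicity of subgroup numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

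\begin{abstract}
We determine the logarithm of the number of groups having a free subgroup of index at most $M$ and rank at most $R$, asymptotically as $R/\log M\to\infty$. We also show that, for almost all virtually free groups, both the subgroup numbers and the free subgroup numbers are ultimately periodic modulo every integer. In particular, we prove the density conjecture of Krattenthaler and M\"uller.
\end{abstract}

\maketitle

\section{Introduction}

\noindent For integers $M,R\ge4$, let $\cV(M,R)$ be the set of isomorphism classes of groups containing a free subgroup of index at most $M$ and rank at most $R$. Its cardinality $\cN(M,R)$ is finite by \cite[Prop.~4]{Mu}. In \cite{KM1}, Krattenthaler and M\"uller decide when the free subgroup numbers of such a group $\Gamma$ are ultimately periodic modulo a power of a prime $p$: periodicity can only fail if an invariant $\mu_p(\Gamma)$ vanishes. They conjecture that this is the exception, in the sense that
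\begin{equation}\label{Eq:Density}
\mathfrak D_p:=\lim_{M\to\infty}\frac{|\{\Gamma\in\cV(M,M):\mu_p(\Gamma)=0\}|}{\cN(M,M)}
\end{equation}
is zero for every $p$.\footnote{See the fourth remark in \cite[Sec.~3]{KM1}. We read the bound $N$ in the denominator there as $M$.}

Behind this conjecture lie two basic questions: how many virtually free groups are there, and what does a typical one look like? Our main result (Theorem~\ref{Thm:Main}) answers the first. With logarithms to base $2$ and $\nu=\lfloor\log M\rfloor$, it gives
\[
\log\cN(M,R)\sim\frac12R\log^2M+\frac{2^\nu-2}{2^{\nu+1}-3}\,R\log R
\qquad\text{as }\ \frac R{\log M}\to\infty .
\]
For instance, $\cN(4,R)=R^{(2/5+o(1))R}$ and $\cN(M,M)=M^{(1/2+o(1))M\log M}$. Concerning the second question, we show that almost all virtually free groups have large first Betti number (Theorem~\ref{Thm:Typical}). We also show that at most $\cN(M,M)^{2/3+o(1)}$ members of $\cV(M,M)$ have $\mu_p(\Gamma)=0$ for some $p$ (Theorem~\ref{Thm:Density}), which proves the conjecture. Moreover, generic periodicity extends from free subgroups to \emph{all} subgroups of finite index (Corollary~\ref{Cor:Periodic}).

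The model for Theorem~\ref{Thm:Main} is the enumeration of finite groups, that is, the case of rank $0$. By the work of Higman \cite{Hi}, Sims \cite{Si} and Pyber \cite{Py}, there are $M^{(2/27+o(1))\log^2M}$ groups of order at most $M$. Su and Xia \cite{SX} have recently shown that almost all of them are $2$-groups; see also \cite{LQ}. We know of no earlier asymptotic result for $\cN(M,R)$. The closest work is again due to Krattenthaler and M\"uller. In \cite{KM2} they describe the groups with $\mu_p(\Gamma)=0$. In \cite{KM3} they bound the number of edges in a normalised graph of groups, which, with Pyber's theorem, yields $\log\cN(M,R)=O(R\log^3M+R\log R)$. Pyber's theorem has also been applied to graphs of groups by Lim \cite{Lim}, who counts the overlattices of a fixed tree lattice.

The lower bound in Theorem~\ref{Thm:Main} comes from an explicit construction, given in Section~\ref{Sec:Lower}. The upper bound occupies Sections~\ref{Sec:Facts}--\ref{Sec:MainLemma}. Its difficulty is that a group has many decompositions, so that counting graphs of groups gives the wrong constant in both terms. The first constant requires an estimate for Nielsen classes in automorphism groups of finite groups, and the second requires sliding edges. The proofs are completed in Sections~\ref{Sec:ProofMain}--\ref{Sec:ProofCor}. The next section fixes notation, and Section~\ref{Sec:Results} states the results.

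\section{Some preliminaries on graphs of finite groups}
\label{Sec:Prelim}

\noindent We use the language of \cite{Se}, and all virtually free groups are finitely generated. By \cite{KPS}, they are the fundamental groups $\Gamma$ of finite connected graphs of finite groups $(\Gamma(-),X)$. We write $V(X)$ for the vertex set, $\cO(X)$ for an orientation, and $o(e)$, $t(e)$ for the ends of an edge $e$. The first Betti number of $\Gamma$ is
\[
b_1(\Gamma)=|\cO(X)|-|V(X)|+1 .
\]

Let $m=m_\Gamma$ be the least common multiple of the orders $|\Gamma(v)|$. The index of a free subgroup of finite index is a multiple of $m$, and the index $m$ occurs. A free subgroup of index $\lambda m$ has rank $1+\lambda(\mu(\Gamma)-1)$, where
\begin{equation}\label{Eq:mu}
\mu(\Gamma)=1+\sum_{e\in\cO(X)}\frac m{|\Gamma(e)|}-\sum_{v\in V(X)}\frac m{|\Gamma(v)|};
\end{equation}
cf.\ \cite[Sec.~2]{KM1}. Thus $\Gamma\in\cV(M,R)$ if, and only if, $m_\Gamma\le M$ and $\mu(\Gamma)\le R$. We write $f_\lambda(\Gamma)$ for the number of free subgroups of index $\lambda m$, and $s_n(\Gamma)$ for the number of all subgroups of index $n$.

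For $\kappa\mid m$, let $\zeta_\kappa$ be the number of $e\in\cO(X)$ with $|\Gamma(e)|$ dividing $\kappa$, minus the number of $v\in V(X)$ with $|\Gamma(v)|$ dividing $\kappa$. The \emph{$p$-rank} is
$\mu_p(\Gamma)=1+\sum_{p\mid\kappa\mid m}\varphi(m/\kappa)\zeta_\kappa$.
It equals $1$ if $p\nmid m$. If $p\mid m$, the identity $\sum_{d\mid n}\varphi(d)=n$ gives
\begin{equation}\label{Eq:mup}
\mu_p(\Gamma)=1+\sum_{e\in\cO(X)}\frac m{\lcm(p,|\Gamma(e)|)}-\sum_{v\in V(X)}\frac m{\lcm(p,|\Gamma(v)|)} .
\end{equation}
We have $\zeta_m=b_1(\Gamma)-1$, and $\zeta_\kappa\ge0$ for $\kappa<m$ by \cite[Lemma~2]{Mu}. Hence
\begin{equation}\label{Eq:mupb1}
\mu_p(\Gamma)\ge b_1(\Gamma)\qquad\text{for }p\mid m .
\end{equation}

Two $L$-tuples in a group $B$ are \emph{Nielsen equivalent} if they lie in the same orbit of $\Aut(F_L)$ on $\Hom(F_L,B)=B^L$, where $F_L$ is free of rank $L$. The following operations preserve the isomorphism type of $\Gamma$; for the first two, see \cite{Fo}.
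\begin{enumerate}
\item[(O1)] \emph{Contraction} of an edge which is not a loop, and whose group maps onto one of the two vertex groups.
\item[(O2)] \emph{Sliding.} Suppose that $f\ne e,\bar e$, that $t(e)=o(f)$, and that the image of $\Gamma(e)$ at this vertex lies in that of $\Gamma(f)$. Then the terminal end of $e$ may be moved along $f$ to $t(f)$, the embeddings being composed.
\item[(O3)] \emph{Change of basis.} Suppose that $L$ loops at $v$ have edge group $\Gamma(v)$. They are described by an $L$-tuple in $\Aut\Gamma(v)$, which may be replaced by a Nielsen equivalent one. Indeed, this changes the subgroup $\Gamma(v)\rtimes F_L$ by an isomorphism which is the identity on $\Gamma(v)$.
\end{enumerate}

\section{The results}
\label{Sec:Results}

\noindent Throughout, $M,R\ge4$, logarithms are to base $2$, and implied constants are absolute unless indicated otherwise. We put
\[
k=\log M,\quad \nu=\lfloor k\rfloor,\quad \Lambda=k\log k,\quad D=2^\nu-1,\quad c_M=\frac{D-1}{2D-1},
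\]
so that $\frac25\le c_M<\frac12$.

\begin{theorem}\label{Thm:Main}
We have
\[
\log\cN(M,R)=\tfrac12Rk^2+c_MR\log R+O\big(Rk\log k+R\log\log R+k^3\big).
\]
In particular, $\log\cN(M,R)\sim\frac12R\log^2M+c_MR\log R$ as $R/\log M\to\infty$.
\end{theorem}

We say that \emph{almost all} virtually free groups have a property if the proportion of members of $\cV(M,R)$ having it tends to $1$ as $\log R/\log\log M\to\infty$. This includes the limit $R=M\to\infty$ of \eqref{Eq:Density}, as well as the limit $R\to\infty$ with $M$ fixed.

\begin{theorem}\label{Thm:Typical}
{\rm (i)} There is an absolute constant $\delta>0$ such that almost all virtually free groups satisfy
\[
b_1(\Gamma)>\frac{\delta R\log R}{\Lambda+\log R}.
\]
For $R=M$, this reads $b_1(\Gamma)>\delta M/(1+\log\log M)$.

{\rm (ii)} Fix $M$ and $\varepsilon>0$. As $R\to\infty$, the proportion of $\Gamma\in\cV(M,R)$ with $m_\Gamma=2^\nu$ and $|b_1(\Gamma)-c_MR|\le\varepsilon R$ tends to $1$.
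\end{theorem}

By \eqref{Eq:mupb1}, Part~(i) already implies the conjecture. The next result gives a much faster rate of decay.

\begin{theorem}\label{Thm:Density}
The number $\cN_0(M,R)$ of $\Gamma\in\cV(M,R)$ with $\mu_p(\Gamma)=0$ for some prime $p$ satisfies
\[
\log\cN_0(M,R)\le\tfrac13Rk^2+O(Rk\log k+k^3).
\]
Consequently, $\cN_0(M,M)\le\cN(M,M)^{2/3+o(1)}$, and $\mathfrak D_p=0$ for every prime $p$.
\end{theorem}

\begin{corollary}\label{Cor:Periodic}
For almost all virtually free groups $\Gamma$, the sequences $(s_n(\Gamma))_{n\ge1}$ and $(f_\lambda(\Gamma))_{\lambda\ge1}$ are ultimately periodic modulo every positive integer.
\end{corollary}

\begin{remarks}
(1) In our upper bound, the term $O(k^3)$ arises from the choice of a single finite group. Hence, by \cite{Hi,Py}, we have $\log\cN(M,R)\sim\frac2{27}\log^3M$ as $R/\log M\to0$. In the remaining range $R\asymp\log M$, we only obtain the order of magnitude $\log^3M$.

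(2) Theorem~\ref{Thm:Typical}(ii) says that, for fixed $M$, all finite subgroups of a typical group are $2$-groups. We expect the same for $R=M\to\infty$, but our estimate for Nielsen classes is not precise enough to prove this.

(3) The upper bounds depend on the classification of finite simple groups, through the results listed in Section~\ref{Sec:Facts}. The lower bound does not.
\end{remarks}

\section{A rigid family of graphs of groups}
\label{Sec:Lower}

\noindent Let $E=\F_2^{\nu}$ and $E'=\F_2^{\nu-1}$, and write $[n]=\{1,\dots,n\}$. Fix integers $d$ and $z$ with $3\le d\le D$ and $z\ge2$, and a positive multiple $I$ of $dz$. Put $a=I/d$ and $b=I/z$. A \emph{gluing} consists of a bijection $\pi:[a]\times[d]\to[b]\times[z]$ and injective linear maps $\epsilon_s:E'\to E$ for $s\in[a]\times[d]$, such that $\epsilon_{(v,1)},\dots,\epsilon_{(v,d)}$ have distinct images for each $v$.

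A gluing defines a graph of groups with \emph{big} vertices $v\in[a]$ carrying $E$, and \emph{small} vertices $u\in[b]$ carrying $E'$. Each $s=(v,j)$ is an edge from $v$ to the first coordinate of $\pi(s)$. Its group is $E'$, embedded by $\epsilon_s$ and by the identity.

\begin{lemma}[\sc Rigidity]\label{Lem:Rigid}
If the graph of groups of a gluing is connected, then it is determined up to isomorphism by its fundamental group $\Gamma$.
\end{lemma}

\begin{proof}
Consider the Bass--Serre tree. The vertex groups are abelian, so the stabiliser $\Gamma_x$ of each vertex $x$ comes with a canonical isomorphism $c_x$ onto $E$ or $E'$. We have $c_{\gamma x}(\gamma y\gamma^{-1})=c_x(y)$ for $\gamma\in\Gamma$ and $y\in\Gamma_x$. If an edge lying over $s$ joins a big vertex $x$ to a small vertex $x'$, then $c_x=\epsilon_s\circ c_{x'}$ on $\Gamma_{x'}$.

Suppose that two small vertices $x'$ and $x''$ have the same stabiliser $H$. Then $H$ is the stabiliser of every edge of the path between them. Two such edges meeting at a big vertex lie over the same $s$, since the images of the maps $\epsilon_s$ at that vertex are distinct. Hence $x'$ and $x''$ lie in the same orbit, and $c_{x'}=c_{x''}$. In particular, the normaliser of $H$ centralises $H$.

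A subgroup of order $2^\nu$ fixes exactly one vertex of the tree. Call a subgroup of order $2^{\nu-1}$ \emph{shared} if it lies in two different subgroups of order $2^\nu$. As $z\ge2$, the shared subgroups are exactly the stabilisers of small vertices. We can now read off the graph of groups. Its big and small vertices correspond to the conjugacy classes of subgroups of order $2^\nu$ and of shared subgroups, respectively. Choose a representative of each class. The edges at a big vertex correspond to the shared subgroups $H$ of its representative. The embedding belonging to $H$ is the unique isomorphism from the representative of the class of $H$ onto $H$ which is induced by conjugation.
\end{proof}

\begin{proposition}\label{Prop:Lower}
We have
\[
\log\cN(M,R)\ge\tfrac12R\nu^2+c_MR\log R-O\big(R\log k+R\log\log R+k^2\sqrt R\,\big).
\]
\end{proposition}

\begin{proof}
We may assume that $R$ exceeds any given absolute constant. Put $Z=\nu^2+\log R$ and $\rho=2-1/d-2/z$, so that $\frac23\le\rho<2$. By \eqref{Eq:mu}, a connected gluing has $m_\Gamma=2^\nu$ and $\mu(\Gamma)=1+2I-a-2b=1+\rho I$. We shall choose $d$ and $z$ with $2dz<R$. Let $I$ be the largest multiple of $dz$ with $1+\rho I\le R$. Then
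\[
\beta:=I-a-b=\frac12\Big(1-\frac1{d\rho}\Big)\rho I\ge\frac12\Big(1-\frac1{d\rho}\Big)R-O(dz).
\]

Since $a+b-1\le ad=bz$, there is a bipartite tree on the big and the small vertices with valencies at most $d$ and $z$, respectively. Fix $a+b-1$ values of $\pi$ which realise such a tree, and consider only gluings with these values. They are connected, and their number is
\[
(\beta+1)!\,\big(D(D-1)\cdots(D-d+1)\big)^a\,|\GL(E')|^I\ge\beta!\;2^{I(\nu^2-\nu-O(1))}.
\]
A given graph of groups arises from at most $a\,d!^a\,z!^b\,|\GL(E)|^a|\GL(E')|^b$ of them. Indeed, it suffices to specify the first big vertex, the numbering of the edges at each vertex, and a basis of each vertex group; the fixed tree then dictates the numbering of all vertices. Using Lemma~\ref{Lem:Rigid} and $\beta!\ge R^\beta e^{-R}$, we obtain
\begin{align*}
\log\cN(M,R)&\ge\beta\log R+I(\nu^2-\nu)-a\nu^2-b(\nu-1)^2-O(R\log dz)\\
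&\ge\frac12\Big(1-\frac1{d\rho}\Big)RZ-\nu(I-2b)-O(R\log dz+dzZ).
\end{align*}

If $M\le\log R$, take $d=D$ and $z=\lceil\log R\rceil$. Then $\frac12(1-1/d\rho)=c_M-O(1/z)$, while $Z=O(\log R)$ and $\nu\le\log\log R$. If $M>\log R$, take $z=2$ and $d=\min\{D,\lfloor Z\rfloor,\lfloor\sqrt R\rfloor\}$. Then $I=2b$, and $RZ/d=O(R+Z\sqrt R)$ because $Z=O(D)$. In both cases
\[
\log\cN(M,R)\ge c_MRZ-O(R\log Z+Z\sqrt R).
\]
Since $c_M\nu^2=\frac12\nu^2-O(1)$, the proposition follows.
\end{proof}

\section{Some facts on finite groups}
\label{Sec:Facts}

\noindent We shall use the following known results, in which $q$ is a prime.
\begin{enumerate}
\item[(F1)] There are $2^{O(k^3)}$ groups of order at most $M$ \cite{Py}.
\item[(F2)] Every finite simple group is generated by two elements \cite{AG}.
\item[(F3)] A primitive permutation group of degree $i$ is generated by at most $1+\log i$ elements \cite[Theorem~1.1]{HR}.
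\item[(F4)] An irreducible subgroup of $\GL_d(q)$ not containing $\SL_d(q)$ has order at most $q^{d^2/2+O(d)}$.
\item[(F5)] The number of conjugacy classes of $j$-generated irreducible subgroups of $\GL_d(q)$ is at most $q^{O(jd)}$ \cite[Prop.~6.1]{JP}.
\end{enumerate}
Fact (F4) follows from the theorems of Aschbacher \cite{As} and Liebeck \cite{Li}. For $d\ge3$, a core-free maximal subgroup of a group between $\PSL_d(q)$ and $\PGL_d(q)$ is geometric, or alternating or symmetric of degree at most $d+2$, or of order less than $q^{3d}$. The irreducible geometric subgroups satisfy the bound by their order formulae.

Let $\Omega(n)$ be the number of prime factors of $n$, counted with multiplicity. A finite group $G$ is generated by any subgroup $H$ together with $\Omega(|G:H|)$ elements. So, if $|G|\le M$, then $G$ has at most $2^{k^2}$ subgroups, and at most $2^{k^2}$ homomorphisms to any group of order at most $M$. The number of its subgroups of index $i$, and the number of kernels of homomorphisms $G\to S_i$, are both at most
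\begin{equation}\label{Eq:Subgroups}
\min\{i!^{\,k},2^{k^2}\}\le2^{i\Lambda}.
\end{equation}

\section{Nielsen classes in linear groups}

\noindent All vector spaces are finite, and are taken over prime fields, which may vary from one space to another. For $V=\F_q^d$, put $h(V)=d^2\log q$. A module $V$ for a finite group $K$ is \emph{large} if $\dim V\ge3$ and the image of $K$ contains $\SL(V)$. Two large modules $V$ and $V'$ are \emph{linked} if the maps $K\to\PGL(V)$ and $K\to\PGL(V')$ have the same kernel.

\begin{lemma}\label{Lem:Unlinked}
Let $V_1,\dots,V_s$ be large $K$-modules, no two of them linked, with $\prod_i|V_i|\le M$. Then $\log|K/Z(K)|\ge\sum_ih(V_i)-2k$.
\end{lemma}

\begin{proof}
Let $N_i$ be the kernel of $K\to\PGL(V_i)$. The socle $\PSL(V_i)$ of $K/N_i$ is a chief factor of $K/Z(K)$, and its centraliser in $K$ is $N_i$. These chief factors are therefore pairwise non-isomorphic as $K$-groups, so they occur at different places in a chief series. Finally, $|\PSL(V_i)|\ge2^{h(V_i)}|V_i|^{-2}$.
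\end{proof}

\begin{proposition}\label{Prop:Nielsen}
Let $\prod_{i=1}^s|V_i|\le M$, let $h=\sum_ih(V_i)$, and let $L\ge1$. The number of Nielsen classes of $L$-tuples in $\prod_i\GL(V_i)$ is at most $2^{(L+1)h/2+O(L\Lambda)}$.
\end{proposition}

\begin{proof}
We sort the tuples so that any excess in their number is offset by the size of their classes. Given $(g_1,\dots,g_L)$, put $K_j=\langle g_1,\dots,g_j\rangle$. We define lists $\cW_j$ of $K_j$-modules by descending induction, starting with $\cW_L=(V_1,\dots,V_s)$. Given $\cW_j$ with $j\ge1$, choose a composition series of each member, and list all the composition factors. Call a factor \emph{small} if it is not large, \emph{repeated} if it is linked to an earlier factor, and \emph{new} otherwise. Let $\cW_{j-1}$ consist of the new factors, restricted to $K_{j-1}$. Put $h_j=\sum_{W\in\cW_j}h(W)$. Then $h_L=h$, and $h_0=0$ since $K_1$ is cyclic.

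The \emph{pattern} of the tuple records, for every level $j$, the dimension and the kind of each factor, and the new factor to which each repeated one is linked. There are at most $k$ factors on each level, hence $2^{O(L\Lambda)}$ patterns. Fix one of them.

Let $T_j$ be the number of $j$-tuples acting on the spaces in $\cW_j$ which can produce this pattern from level $j$ downwards; thus $T_0=1$. Such a tuple is determined by the following data.

(a) \emph{The composition series, and the off-diagonal blocks of $g_1,\dots,g_j$ in adapted bases.} Put $u=\frac12\big(h_j-\sum_Wh(W)\big)$, the sum being over all factors on level $j$. There are at most $2^{u+O(k)}$ choices for the series, and $2^{ju}$ for the blocks.

(b) \emph{The action on the new factors.} There are at most $T_{j-1}$ choices for $g_1,\dots,g_{j-1}$, and at most $2^{h_{j-1}}$ for $g_j$.

(c) \emph{The action on each small factor $W$.} The number of choices is at most $\sum_H|\GL(W):H|\,|H|^j$, where $H$ runs over the conjugacy classes of $j$-generated irreducible groups for which $W$ is small. By (F4) and (F5), this is at most $2^{(j+1)h(W)/2}|W|^{O(j)}$. (For $\dim W\le2$ the bound is trivial.)

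(d) \emph{The action on each repeated factor $W$.} Let $W$ be linked to the new factor $W'$. The image of $g_i$ in $\PGL(W)$ is determined by its action on $\PSL(W)$ by conjugation, hence by its action on $W'$ and by one isomorphism $\PSL(W')\to\PSL(W)$ not depending on $i$. As $|\Aut\PSL(W)|=2|\PGL(W)|$, there are at most $2^{h(W)+1}|W|^j$ choices, which is within the bound in (c).

Let $\ell_j$ be the sum of $\log|W|$ over the small and repeated factors on level $j$. We have shown that
\[
\log T_j\le\log T_{j-1}+\tfrac{j+1}2(h_j-h_{j-1})+h_{j-1}+O(k+j\ell_j).
\]
Small and repeated factors are not passed on to the next level, so $\sum_j\ell_j\le k$. Summing over $j$ gives
\begin{equation}\label{Eq:Tuples}
\log T_L\le\tfrac{L+1}2h+\tfrac12\sum_{j=1}^Lh_{j-1}+O(Lk).
\end{equation}

On the other hand, the class of $(g_1,\dots,g_L)$ contains all tuples $(g_1,g_2x_1,\dots,g_Lx_{L-1})$ with $x_j\in K_j$. It also contains all $K_L$-conjugates of the tuple. The square of its size is therefore at least $\prod_{j=1}^L|K_j/Z(K_j)|$. By Lemma~\ref{Lem:Unlinked}, applied to the new factors on each level, the logarithm of its size is at least $\frac12\sum_jh_{j-1}-Lk$. The number of classes is the sum, over all tuples, of the reciprocal of the class size. By \eqref{Eq:Tuples}, each pattern contributes at most $2^{(L+1)h/2+O(Lk)}$ to this sum.
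\end{proof}

\section{Automorphisms of finite groups}

\noindent We begin with a linear estimate.

\begin{lemma}\label{Lem:Roots}
The group $\GL(V)$ contains at most $2^{h(V)}|V|^2$ commuting pairs. Each of its elements has at most $2^{(1-1/r)h(V)}|V|^3$ $r$-th roots, for every $r\ge1$.
\end{lemma}

\begin{proof}
Let $V=\F_q^d$. Counting invariant factors shows that $\GL(V)$ has at most $2^dq^d\le|V|^2$ conjugacy classes. This gives the first assertion.

Let $z(x)$ be the dimension of the algebra of matrices commuting with $x$. The standard formula for centraliser orders gives $2^{-d}q^{z(x)}\le|C(x)|\le q^{z(x)}$. If $x^r=y$, then the $r$-th roots of $y$ which are conjugate to $x$ form one $C(y)$-orbit, of size $|C(y):C(x)|$. Since $z(y)\le d^2$, it suffices to prove that $z(y)\le rz(x)$.

Extend scalars to an algebraic closure, and let $\tau$ be conjugation by $x$ on $\End(V)$. Then $z(y)=\dim\ker(\tau^r-1)$, and $\tau^r-1$ is a product of $r$ factors $\tau-\omega$. Let $n_t(\alpha)$ be the number of Jordan blocks of $x$ with eigenvalue $\alpha$ and size at least $t$. By the Cauchy--Schwarz inequality,
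\[
\dim\ker(\tau-\omega)=\sum_{\alpha,t}n_t(\alpha)n_t(\omega\alpha)\le\sum_{\alpha,t}n_t(\alpha)^2=z(x).\qedhere
\]
\end{proof}

For a finite group $G$, put $\psi(G)=\log^2|G|-\frac13\log^2|G|_{2'}$, where $|G|_{2'}$ is the odd part of $|G|$.

\begin{lemma}\label{Lem:Aut}
Let $|G|\le M$, and let $B=\Aut G$.
\begin{enumerate}
\item[(i)] There are at most $2^{\psi(G)+O(\Lambda)}$ commuting pairs in $B$.
\item[(ii)] For $r=2,3$, each element of $B$ has at most $2^{(1-1/r)\psi(G)+O(\Lambda)}$ $r$-th roots.
\item[(iii)] For $L\ge1$, there are at most $|B|\,2^{(L-1)k^2/2+O(L\Lambda)}$ Nielsen classes in $B^L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal chain $G=G_0>\dots>G_s=1$ of characteristic subgroups. Put $V_i=G_{i-1}/G_i$, $k_i=\log|V_i|$ and $d_i=\Omega(|V_i|)$. If $V_i$ is abelian, it is an irreducible $B$-module with $h(V_i)=d_ik_i$. Otherwise $V_i=S^t$ with $S$ simple, and $|\Aut V_i|\le|S|^{2t}t!$ by (F2). Hence the product of $|\Aut V_i|$ over the non-abelian $V_i$ is $2^{O(\Lambda)}$.

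Let $U$ be the kernel of $B\to\prod_i\Aut V_i$. Lift $d_i$ generators of each $V_i$ to $G$. An element of $U$ moves each lift within its coset modulo $G_i$, so $\log|U|\le u:=\sum_{i<j}d_ik_j$. With $o_i=\log|V_i|_{2'}$, we have $d_i\le k_i-o_i/3$. Therefore
\begin{equation}\label{Eq:Layers}
2u+\sum_id_ik_i=\sum_id_i\Big(k_i+2\sum_{j>i}k_j\Big)\le\Big(\sum_ik_i\Big)^2-\frac13\Big(\sum_io_i\Big)^2=\psi(G).
\end{equation}
Commuting pairs and roots project to commuting pairs and roots in each $\Aut V_i$, and the fibres of these projections have at most $|U|^2$ and $|U|$ elements, respectively. Thus (i) and (ii) follow from Lemma~\ref{Lem:Roots} and \eqref{Eq:Layers}; for (ii), note that $2(1-1/r)\ge1$.

For (iii), choose a set $J$ of indices representing the linkage classes of large modules among the $V_i$. Let $B_0$ be the kernel of $B\to\prod_{i\in J}\GL(V_i)$, and put $h=\sum_{i\in J}h(V_i)$. Lemma~\ref{Lem:Unlinked} gives $|B_0|2^h\le2^{2k}|B|$. The group $B_0$ acts by scalars on the remaining large modules, and (F4) bounds its image on the other abelian $V_i$ of dimension at least $3$. So \eqref{Eq:Layers} gives $|B_0|2^{h/2}\le2^{k^2/2+O(\Lambda)}$. Every Nielsen class in $B^L$ contains a tuple lying over a chosen representative of a class in $(B/B_0)^L$. By Proposition~\ref{Prop:Nielsen}, the number of classes is at most
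\[
|B_0|^L\,2^{(L+1)h/2+O(L\Lambda)}=\big(|B_0|2^h\big)\big(|B_0|2^{h/2}\big)^{L-1}2^{O(L\Lambda)}.\qedhere
\]
\end{proof}

\section{Counting overgroups}

\noindent For a finite group $A$, let $\cE_i(A)$ be a set of representatives for the groups containing $A$ with index $i$, up to isomorphisms which are the identity on $A$.

\begin{lemma}\label{Lem:Over}
Let $i\ge2$ and $i|A|\le M$. Then
\begin{align}
\log|\cE_i(A)|&\le\begin{cases}\frac12\psi(A)+O(\Lambda),&i=2,\\[1mm] \frac13(i-1)k^2+O(i\Lambda),&i\ge3,\end{cases}\label{Eq:Over}\\
\log\sum_{G\in\cE_i(A)}|\Aut G|&\le\tfrac12(1+\log i)k^2+O(i\Lambda).\label{Eq:OverAut}
\end{align}
\end{lemma}

\begin{proof}
By (F1), both left-hand sides are $O(k^3)$. We may therefore assume that $i<k^2$.

Consider first the groups $G$ in which $A$ is maximal. Let $N$ be the core of $A$; by \eqref{Eq:Subgroups}, there are at most $2^{i\Lambda}$ possibilities for $N\le A$. By (F3), the group $G$ is generated by $N$ and $O(\log k)$ further elements. Choose $g\in G\setminus A$, with $g^i\in N$ if $i\le3$, and let $\sigma\in\Aut N$ be conjugation by $g$.

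We claim that each pair $(N,\sigma)$ belongs to at most $2^{O(i\Lambda)}$ members of $\cE_i(A)$. The coset $Ag$ generates $G$. So $A$ has a right transversal $t_1=1,t_2,\dots,t_i$ in which $t_j=t_{j'}y_jg$ for some $j'<j$ and $y_j\in A$. Let $\rho:G\to A\wr S_i$ be the associated monomial embedding. Its image determines $G$ as an overgroup of $A$, because $\rho(A)$ is the stabiliser of the point $1$, and the first coordinate identifies it with $A$. For $x\in N$, we have $\rho(x)=(t_jxt_j^{-1})_j$. Hence $\rho(N)$ is determined by $\sigma$ and the pairs $(j',y_j)$, for which there are at most $(iM)^i$ choices. Each of the $O(\log k)$ further generators has at most $M^ii!$ possible images. This proves the claim.

For $i\le3$, the automorphism $\sigma^i$ is one of at most $M$ inner automorphisms, and Lemma~\ref{Lem:Aut}(ii) applies. For $i\ge4$, we use $|\Aut N|\le2^{k^2}$. Up to $O(i\Lambda)$, the logarithm of the number of our groups $G$ is thus at most
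\begin{equation}\label{Eq:MaxCase}
\tfrac12\psi(A)\quad(i=2),\qquad\tfrac23k^2\quad(i=3),\qquad k^2\quad(i\ge4).
\end{equation}
Next, the automorphisms of $G$ which preserve $N$ and fix $g$ and the further generators form a subgroup of index $2^{O(i\Lambda)}$, by \eqref{Eq:Subgroups}. This subgroup embeds in the centraliser of $\sigma$ in $\Aut N$. Summing over $(N,\sigma)$ and using Lemma~\ref{Lem:Aut}(i), we find that the sum of $|\Aut G|$ over our groups is at most $2^{k^2+O(i\Lambda)}$.

In general, join $A$ to $G$ by a maximal chain of subgroups, with indices $i_1,\dots,i_s$. Then $\sum_ji_j\le i$, so there are at most $2^i$ such sequences of indices. Each quantity in \eqref{Eq:MaxCase} is at most $\frac12k^2\log i$. Building $G$ step by step therefore gives $\log|\cE_i(A)|\le\frac12k^2\log i+O(i\Lambda)$. This proves \eqref{Eq:Over} for $i\ge4$, where $\frac12\log i\le\frac13(i-1)$; for $i\le3$, the subgroup $A$ is maximal. If we weight the last step by $|\Aut G|$, the main term becomes $\frac12k^2\log(i/i_s)+k^2$, which proves \eqref{Eq:OverAut}.
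\end{proof}

For Theorem~\ref{Thm:Typical}, we need a bound for index $2$ without an error term in the exponent.

\begin{lemma}\label{Lem:Sharp}
If $|G|\le M$, then $\sum_A|\cE_2(A)|=O(2^{\nu^2/2})$, the sum being over the subgroups $A$ of index $2$ in $G$.
\end{lemma}

\begin{proof}
We may write $|G|=2^{n+1}m'$ with $n\ge0$ and $m'$ odd. Put $t=\lfloor\log m'\rfloor$. Then $n+1\le\nu-t$, and there are fewer than $2^{n+1}$ subgroups $A$. If $t>2\nu/3$, then $\psi(A)\le k^2-\frac4{27}\nu^2$, and \eqref{Eq:Over} suffices. So let $t\le2\nu/3$.

Fix $A$ and a Sylow $2$-subgroup $P$ of $A$. Given an overgroup of index $2$, choose $g\notin P$ in a Sylow $2$-subgroup containing $P$. The overgroup is determined by $x=g^2\in P$ and the action of $g$ on $A$. This action is determined by its restriction $\sigma$ to $P$ and by the images of $\Omega(m')$ fixed elements. As $|A|<2^\nu$, there are at most $2^{\nu\Omega(m')}$ choices for these images.

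Let $V=P/\Phi(P)$ have dimension $d$, and put $f=n-d$. The map $\bar\sigma$ induced on $V$ satisfies $(1+\bar\sigma)^2=0$. Let $r$ be the rank of $1+\bar\sigma$, and put $s=d-2r$. Choosing first the image $W$ of $1+\bar\sigma$ and then a map $V/W\to W$, we see that there are at most $4\cdot2^{2r(d-r)}=4\cdot2^{(d^2-s^2)/2}$ such maps $\bar\sigma$. Each comes from at most $2^{df}$ automorphisms $\sigma$. The image of $x$ in $V$ lies in $\ker(1+\bar\sigma)$. Replacing $g$ by $gy$ with $y\in P$ leaves $\bar\sigma$ unchanged and adds $(1+\bar\sigma)\bar y$ to this image. We may thus confine the image to a fixed complement of $W$ in $\ker(1+\bar\sigma)$, which leaves $2^{s+f}$ choices for $x$. The number of pairs $(\sigma,x)$ to be considered is therefore at most
\[
4\sum_{s\ge0}2^{(d^2-s^2)/2+df+s+f}=4\cdot2^{n^2/2+f-f^2/2}\sum_{s\ge0}2^{s-s^2/2}=O(2^{n^2/2}).
\]

Up to $O(1)$, the logarithm of the sum in the lemma is now at most
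\[
\tfrac12(n+1)^2+\nu\Omega(m')\le\tfrac12\nu^2+\tfrac12t^2-\nu\big(t-\Omega(m')\big).
\]
We always have $\Omega(m')\le t$, which settles the case $t<18$. For $t\ge18$, we have $\Omega(m')\le(t+1)/\log3\le2t/3$, and then $\nu(t-\Omega(m'))\ge\nu t/3\ge t^2/2$.
\end{proof}

\section{Minimal decompositions}
\label{Sec:Minimal}

\noindent For each $\Gamma\in\cV(M,R)$, fix a decomposition $(\Gamma(-),X)$ with as few vertices as possible and, subject to this, with as few edges other than loops as possible. This refines the normalisation used in \cite{KM1,KM3}. By (O1), the group of an edge which is not a loop is proper in both of its vertex groups.

Choose a root $v_0$ whose group has maximal order. Choose a spanning tree, orient it away from $v_0$, and extend this to an orientation $\cO(X)$. An edge in $\cO(X)$ is then a \emph{tree edge}, a \emph{loop}, or neither, in which case we call it a \emph{chord}. The number of loops and chords is $b_1(\Gamma)$. An edge whose group has order $m=m_\Gamma$ must be a loop; we call it a \emph{full loop}.

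Put $m^*=\min\{m,3|\Gamma(v_0)|\}$, and define the \emph{weight} of $e\in\cO(X)$ by
\[
w(e)=\frac{m^*}{|\Gamma(e)|}-\frac{m^*}{|\Gamma(t(e))|}\quad\text{for tree edges},\qquad
w(e)=\frac{m^*}{|\Gamma(e)|}\quad\text{otherwise}.
\]
By \eqref{Eq:mu},
\begin{equation}\label{Eq:Weights}
\sum_ew(e)=\frac{m^*}m\big(\mu(\Gamma)-1\big)+\frac{m^*}{|\Gamma(v_0)|}\le R+2 .
\end{equation}
For a vertex or edge group $H$, the ratio $m^*/|H|$ is $1$ if $|H|=m$, is $2$ if $|H|=m/2$, and is at least $3$ otherwise. This has the following consequences.
\begin{enumerate}
\item[(W1)] A tree edge has weight $1$ if its group has order $m/2$, and weight at least $2$ otherwise. Moreover, $w(e)\ge|\Gamma(t(e)):\Gamma(e)|-1$, with equality if $|\Gamma(t(e))|=m$.
\item[(W2)] Any other edge has weight $1$ if it is a full loop, weight $2$ if its group has order $m/2$, and weight at least $3$ otherwise.
\item[(W3)] The index of $\Gamma(e)$ in either vertex group is at most $2w(e)$.
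\end{enumerate}

\begin{lemma}\label{Lem:Chords}
Let $X$ have $g$ chords and $\ell$ loops. If $D'\ge2$, and each vertex group has at most $D'$ subgroups of index $2$, then
\[
g\le\frac{D'-1}{2D'-1}(R+3-\ell).
\]
In particular, $g\le c_M(R+3-\ell)$.
\end{lemma}

\begin{proof}
Form a graph $Y$ whose vertices are the pairs $(v,H)$ with $|\Gamma(v):H|=2$. Each tree edge or chord whose group has order $m/2$ defines an edge of $Y$, joining its two images. Suppose that $Y$ has a circuit. By (O2), we can slide one edge of the circuit along all the others, turning it into a loop. This contradicts minimality, so $Y$ is a forest.

Let $t_1$ tree edges and $g_1$ chords have a group of order $m/2$, and let there be $t_2$ further tree edges and $g_2$ further chords. Then $t_1+g_1\le D'(t_1+t_2+1)-1$, whence $g_1\le(D'-1)(t_1+2t_2+1)$. With $c=(D'-1)/(2D'-1)$, this is equivalent to $g_1\le c(t_1+2t_2+2g_1+1)$. Also $g_2\le3cg_2$, since $c\ge\frac13$. Finally, $t_1+2t_2+2g_1+3g_2+\ell\le R+2$ by (W1), (W2) and \eqref{Eq:Weights}. For the last assertion, note that a group of order at most $M$ has at most $D$ subgroups of index $2$.
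\end{proof}

\section{The main lemma}
\label{Sec:MainLemma}

\begin{lemma}\label{Lem:Main}
Let $\beta,g\ge0$. The number of $\Gamma\in\cV(M,R)$ with $b_1(\Gamma)\le\beta$ whose minimal decomposition has at most $g$ chords has logarithm at most
\[
\tfrac12R\nu^2+g\log R+O(R+\beta\Lambda+k^3).
\]
\end{lemma}

\begin{proof}
We may assume that $g$ is an integer with $g\le R+2$. We first choose the graph, which has at most $R+2$ edges. There are $2^{O(R)}$ possibilities for the rooted spanning tree and the positions of the loops. The chords form a multiset of at most $g$ pairs of vertices, which can be chosen in at most
\[
\binom{(R+3)^2+g}g\le R^g\,\frac{O(R)^g}{g!}\le R^g\,2^{O(R)}
\]
ways. Next we choose the two indices of each edge group in its vertex groups. Their total is $O(R)$ by (W3), so there are $2^{O(R)}$ possibilities. Then we choose $\Gamma(v_0)$, in $2^{O(k^3)}$ ways. All group orders and weights are now known.

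We make the remaining choices in steps, and call the logarithm of the number of possibilities the \emph{cost} of a step. We shall use that, for any constant $C$,
\begin{equation}\label{Eq:Slack}
\tfrac25k^2+C\Lambda\le\tfrac12\nu^2+O_C(1).
\end{equation}

The first step chooses the full loops at $v_0$. If there are $L$ of them, then (O3) and Lemma~\ref{Lem:Aut}(iii) bound the cost by $\frac12L\nu^2+O(k^2+L\Lambda)$.

We then treat the tree edges in order of their distance from $v_0$. For such an edge $e$, the group $\Gamma(o(e))$ is already known. Put $w=w(e)$ and $i=|\Gamma(t(e)):\Gamma(e)|$, and let $L$ be the number of full loops at $t(e)$. We choose the subgroup $A=\Gamma(e)$ of $\Gamma(o(e))$, which costs $O(w\Lambda)$ by \eqref{Eq:Subgroups} and (W3). After replacing $\Gamma(t(e))$ by an isomorphic copy, we may choose it in $\cE_i(A)$. By (O3), we may then choose the full loops from a set of representatives of the Nielsen classes. There are three cases.

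(a) $L=0$ and $w=1$. By Lemma~\ref{Lem:Sharp}, the whole step costs at most $\frac12\nu^2+O(1)$.

(b) $L=0$ and $w\ge2$. By \eqref{Eq:Over} and (W1), the cost is at most
\begin{equation}\label{Eq:Third}
\tfrac13wk^2+O(w\Lambda).
\end{equation}
By \eqref{Eq:Slack}, this is at most $\frac12w\nu^2+O(w)$.

(c) $L\ge1$. Here $w=i-1$. By Lemma~\ref{Lem:Aut}(iii) and \eqref{Eq:OverAut}, the cost is at most
\[
\log\sum_{G\in\cE_i(A)}|\Aut G|+\tfrac12(L-1)k^2+O\big((w+L)\Lambda\big)\le\tfrac12(\log i+L)k^2+O\big((w+L)\Lambda\big).
\]
This is at most $\frac12(w+L)\nu^2+O(w+L\Lambda)$. For $i=2$ that is clear, and for $i\ge3$ it follows from $\log i\le\frac45w$ and \eqref{Eq:Slack}.

Each remaining edge has weight $w\ge2$, and is given by a subgroup at each end and an isomorphism between the two. This costs at most $k^2+O(w\Lambda)$. By (W2) and \eqref{Eq:Slack}, the cost is at most $\frac12w\nu^2+O(w+\Lambda)$.

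In total, each edge $e$ is charged $\frac12w(e)\nu^2+O(w(e))$, and each loop or chord is charged a further $O(\Lambda)$. The lemma follows from \eqref{Eq:Weights}.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}
\label{Sec:ProofMain}

\noindent The lower bound follows from Proposition~\ref{Prop:Lower}, since $\nu^2=k^2-O(k)$ and $k^2\sqrt R\le Rk+k^3$. For the upper bound, apply Lemma~\ref{Lem:Main} with $\beta=R+2$ and $g=c_M(R+3)$. By \eqref{Eq:Weights} and Lemma~\ref{Lem:Chords}, this covers all of $\cV(M,R)$. If $R/k\to\infty$, then $k^3=o(Rk^2)$ and $k\log k+\log\log R=o(k^2+\log R)$, which gives the last assertion.

\section{Proof of Theorems~\ref{Thm:Typical} and \ref{Thm:Density}}

\noindent\emph{Theorem~\ref{Thm:Typical}.} If $\log R/\log k\to\infty$, then $k=R^{o(1)}$, and Proposition~\ref{Prop:Lower} gives
\begin{equation}\label{Eq:LowerSimple}
\log\cN(M,R)\ge\tfrac12R\nu^2+\big(c_M-o(1)\big)R\log R .
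\end{equation}
Apply Lemma~\ref{Lem:Main} with $g=\beta=\delta R\log R/(\Lambda+\log R)$. The number of groups with $b_1(\Gamma)\le\beta$ has logarithm at most $\frac12R\nu^2+(O(\delta)+o(1))R\log R$. Since $c_M\ge\frac25$, Part~(i) follows for small $\delta$.

Now fix $M$, and let $\eta>0$ be small. By Lemma~\ref{Lem:Main} and \eqref{Eq:LowerSimple}, all but a proportion $o(1)$ of the groups have $g\ge(c_M-\eta)R$ chords. For these groups, Lemma~\ref{Lem:Chords} gives $g\le c_M(R+3)$ and $\ell\le3+\eta R/c_M$. As $b_1(\Gamma)=g+\ell$, the assertion on $b_1(\Gamma)$ follows. If $m_\Gamma\ne2^\nu$, then $2^\nu\nmid m_\Gamma$, so Lemma~\ref{Lem:Chords} applies with $D'=D-1$. Since $(D-2)/(2D-3)<c_M$, this contradicts $g\ge(c_M-\eta)R$ for small $\eta$ and large $R$. This proves Part~(ii).

\medskip
\noindent\emph{Theorem~\ref{Thm:Density}.} Let $\mu_p(\Gamma)=0$. Then $p\mid m$, and $X$ is a tree by \eqref{Eq:mupb1}. Suppose that some edge $e_0$ has weight $1$. Then $|\Gamma(e_0)|=m/2$ and $|\Gamma(v_0)|=m$, so \eqref{Eq:mup} becomes
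\[
0=\sum_{e\in\cO(X)}\Big(\frac m{\lcm(p,|\Gamma(e)|)}-\frac m{\lcm(p,|\Gamma(t(e))|)}\Big).
\]
All terms are non-negative. If $m/2$ were even, then $p$ would divide $m/2$, and the term of $e_0$ would be $1$. Hence $\Gamma(e_0)$ has odd order, and $\psi(\Gamma(e_0))\le\frac23k^2$.

Now repeat the count in the proof of Lemma~\ref{Lem:Main}. Only Cases~(a) and (b) occur, and by \eqref{Eq:Over} the bound \eqref{Eq:Third} now holds in Case~(a) too. Summing \eqref{Eq:Third} over the edges gives the bound for $\cN_0(M,R)$. The remaining assertions follow by comparison with Theorem~\ref{Thm:Main}.

\section{Proof of Corollary~\ref{Cor:Periodic}}
\label{Sec:ProofCor}

\noindent By Theorem~\ref{Thm:Typical}(i), almost all virtually free groups have $b_1(\Gamma)\ge2$. Let $\Gamma$ be such a group. By \cite[Theorem~1]{KM1}, the sequence $(f_\lambda(\Gamma))$ is ultimately periodic modulo all powers of $p$ if $p\nmid m_\Gamma$ or $\mu_p(\Gamma)>0$. By \eqref{Eq:mupb1}, this covers every prime, and hence every modulus.

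For $s_n(\Gamma)$, we truncate Hall's recurrence, a device used for free products in \cite{GN} and for free subgroups in \cite{KM1}. Put $h_n=|\Hom(\Gamma,S_n)|/n!$. Then
\begin{equation}\label{Eq:Hall}
nh_n=\sum_{j=0}^{n-1}h_j\,s_{n-j}(\Gamma),\qquad h_0=1;
\end{equation}
see \cite[Sec.~1.1]{LS}. Removing two edges outside the spanning tree exhibits $\Gamma$ as an HNN extension of a finitely generated group $\Delta$, with two stable letters conjugating finite subgroups $A_1$ and $A_2$ into $\Delta$. Given $\rho:\Delta\to S_n$, let $C$, $C_1$ and $C_2$ be the centralisers in $S_n$ of $\rho(\Delta)$, $\rho(A_1)$ and $\rho(A_2)$. The number of extensions of $\rho$ to $\Gamma$ is $0$ or $|C_1||C_2|$, and $\rho$ has $n!/|C|$ conjugates. As $C\le C_1$, it follows that $h_n$ is a sum of integers of the form $|C_1:C|\,|C_2|$.

There is a constant $c>0$, depending only on $A_2$, such that every $A_2$-set of size $n$ has at least $cn$ mutually isomorphic orbits. Thus $\lceil cn\rceil!$ divides $|C_2|$, and so it divides $h_n$. Modulo any fixed integer, we therefore have $h_n\equiv0$ for all $n$ beyond some $n_0$. For $n>n_0$, Equation~\eqref{Eq:Hall} becomes
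\[
s_n(\Gamma)\equiv-\sum_{j=1}^{n_0}h_j\,s_{n-j}(\Gamma).
\]
A sequence in a finite ring satisfying such a recurrence is ultimately periodic.

\end{document}
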